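# A short proof of the constant-gap theorem for the Gaussian Y-channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaaban and Sezgin determined the capacity region of the Gaussian Y-channel to within 7/6 bit per message. We give a short proof. A rank computation for one matrix replaces their stream-by-stream power allocation and its eight cases. Each link then needs three layers and one power formula. The gap improves to 1 bit, and to 2/3 bit when all six rates are at least 2/3. The same matrix gives the capacity region of the deterministic Y-channel. The only coding theorem we quote is superposition coding for the Gaussian broadcast channel.

## 1. The theorem

Three full-duplex users communicate through a relay. User $i$ has a message of rate $R_{ij}$ for each user $j\ne i$. The messages are independent and uniform. The relay and the users receive

$$Y_r=h_1X_1+h_2X_2+h_3X_3+Z_r,\qquad Y_j=h_jX_r+Z_j ,$$

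with independent standard Gaussian noises. Every node has power $P$, and its input may depend on its past outputs. A rate tuple is *achievable* if there are codes whose rates tend to it and whose error probability tends to zero.

Logarithms are binary. Put
$$C(x)=\tfrac12\log(1+x),\qquad S_j=h_j^2P,\qquad c_j=C(S_j),$$
and number the users so that $S_1\ge S_2\ge S_3$. Define the uplink and downlink *loads* of $R\in\mathbb R_+^6$ by

$$
\begin{aligned}
u_3&=R_{31}+R_{32}, & d_3&=R_{13}+R_{23},\\
u_2&=R_{21}+R_{31}+\max(R_{23},R_{32}), & d_2&=R_{12}+R_{13}+\max(R_{23},R_{32}),
\end{aligned}
$$
$$u_1=d_1=\max_{(a,b,c)}\,(R_{ab}+R_{ac}+R_{bc}).$$

The last maximum is over the six orderings of the users. Two of these six sums make up $u_2$, and two others make up $d_2$. With $u_4=d_4=0$, both sequences of loads are nonincreasing.

The outer region $\overline{\mathcal C}$ of [1, 2] consists of all $R\in\mathbb R_+^6$ satisfying

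$$\sum_{i\ne j}R_{ji}\le c_j,\qquad \sum_{i\ne j}R_{ij}\le c_j\qquad(j=1,2,3),\tag{1}$$
$$u_2\le C\big((\sqrt{S_2}+\sqrt{S_3})^2\big),\qquad d_2\le C(S_2+S_3),\tag{2}$$
$$R_{21}+R_{23}+R_{13}\le C(S_1+S_3),\qquad R_{31}+R_{32}+R_{12}\le C(S_1+S_2).\tag{3}$$

**Theorem 1.** *Every achievable tuple lies in $\overline{\mathcal C}$. Conversely:*

*(i) If $R\in\overline{\mathcal C}$, the tuple with coordinates $(R_{ij}-1)^+$ is achievable.*

*(ii) A tuple $R\ge0$ is achievable if $u_3,d_3\le c_3-1$ and (2), (3) hold with 2 bits to spare. In particular, if $R\in\overline{\mathcal C}$ and all $R_{ij}\ge\frac23$, then $R-(\frac23,\dots,\frac23)$ is achievable.*

The *deterministic Y-channel* has integer levels $q_1\ge q_2\ge q_3$. Up to relabelling of coordinates, user $j$ sends a vector in $\mathbb F_2^{q_1}$ supported on the first $q_j$ coordinates, and the relay receives the sum. User $j$ receives the first $q_j$ coordinates of the relay's input.

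**Theorem 2** ([1, 3])**.** *The capacity region of the deterministic Y-channel is*
$$\{R\ge 0:\ u_j,d_j\le q_j\text{ for }j=1,2,3\}.$$

### Previous results

The outer bound is due to Chaaban, Sezgin and Avestimehr [2]. The main theorem of Chaaban and Sezgin [1] says that $R-(\frac76,\dots,\frac76)$ is achievable for $R\in\overline{\mathcal C}$. Theorem 1 implies this, whether negative coordinates are excluded or replaced by zero. Part (ii) also contains the inner region of [1, Corollary 1].

The proof in [1] splits each message into three parts and uses thirteen types of stream on each link. It verifies a separate power allocation in each of eight sectors of the rate space. Its proof of Theorem 2 is a separate level assignment ending in six cases.

Zewail, Mohasseb, Nafie and El Gamal [4] treat the deterministic channel more briefly, by rerouting some traffic through a third user. Chaaban, Maier, Sezgin and Mathar [5] apply the Y-channel scheme, on successive subchannels, to the three-way channel. I know of no shorter proof of the 7/6 theorem than that of [1], and of no smaller constant for the whole region.

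### What is new

The main new step is Lemma 3. It bounds the column ranks of one matrix by the uplink loads, and its row ranks by the downlink loads. Two choices of basis then do all the allocation, and the Gaussian codes never see the individual messages. This removes the sectors and gives the constants 1 and 2/3.

The other ingredients have known sources:

- Coding along cycles appears in [1] and in index coding [6, 7]. The latter papers also relate code length to acyclic subgraphs.
- Imitating a deterministic channel by layers is a standard idea [5, 8].
- Each uplink layer runs at the compute-and-forward rate [9, 10], with cancellation of real sums as in [11].
- Our proof of that rate uses linear hashing [12], the leftover hash lemma [13], and a change of experiment as in [14]. A related approach is [15].
- Section 5 is the genie argument of [2], written once for all the inequalities.

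The paper [1] quotes both the lattice coding theorem and the outer bound. Here we prove the computation result we need (Lemma 4) and the outer bound (Section 5).

## 2. One matrix

**Lemma 3.** *Let $\mathbb F$ be a field. Suppose the message from $i$ to $j$ consists of $k_{ij}$ symbols of $\mathbb F$, and let $u_j,d_j$ be the loads of $(k_{ij})$. There are linear maps with the following properties.*

1. *User $j$ maps its outgoing messages to a vector $w_j\in\mathbb F^{u_1}$ supported on the first $u_j$ coordinates.*
2. *The relay maps $w_1+w_2+w_3$ to a vector $v\in\mathbb F^{d_1}$.*
3. *User $j$ recovers its incoming messages from its outgoing messages and the first $d_j$ coordinates of $v$.*

*Proof.* For each symbol from $i$ to $j$, draw an arc $e$ with tail $i$ and head $j$, and call the symbol $m_e$. Choose arc-disjoint directed cycles greedily: first as many 2-cycles as possible, then as many 3-cycles as possible. Define a square matrix $L$, indexed by the arcs, by

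$$(Lm)_e=\begin{cases}m_e-m_{e'}&\text{if $e'$ follows $e$ on a chosen cycle},\\ m_e&\text{if $e$ is on no chosen cycle.}\end{cases}$$

The head of $e$ is the tail of $e'$, so it knows $m_{e'}$. It can therefore recover $m_e$ from $(Lm)_e$.

*Claim. The columns of $L$ with tail $\ge j$ have rank at most $u_j$. The rows with head $\ge j$ have rank at most $d_j$.*

The rows of a chosen cycle sum to zero, and so do its columns. So for any set $E$ of arcs, both the rows and the columns indexed by $E$ have rank at most

$$|E|-\#\{\text{chosen cycles contained in }E\}.\tag{4}$$

For $j=3$, the two sets in the claim have $u_3$ and $d_3$ arcs. For $j=2$, both contain the $\min(k_{23},k_{32})$ chosen 2-cycles between users 2 and 3, and (4) gives $u_2$ and $d_2$.

For $j=1$, we order the users so that every unchosen arc points forward and every chosen cycle has exactly one backward arc. If no 3-cycle was chosen, take any topological order of the unchosen arcs, which are acyclic. Otherwise, all arcs outside the chosen 2-cycles follow one orientation of the triangle, since no two of them are opposite. By maximality, some side $c\to a$ of this triangle carries no unchosen arc, and we take the order $a,b,c$.

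In either case (4) bounds the rank of $L$ by the number of forward arcs. This is one of the six sums defining $u_1=d_1$, so the claim holds.

Now take a basis of the columns with tail 3. Extend it using the columns with tail 2, and then those with tail 1. Let $m^{(j)}$ be $m$ with the symbols not sent by $j$ set to zero. Let $w_j$ be the coordinate vector of $Lm^{(j)}$ in this basis, padded with zeros. The claim gives property 1, and $w_1+w_2+w_3$ determines $Lm$.

Likewise, choose a basis from the rows with head 3, then head 2, then head 1. Let $v$ list the corresponding entries of $Lm$, padded with zeros. By the claim, the first $d_j$ entries of $v$ determine $(Lm)_e$ for every arc $e$ with head $j$. ∎

**Achievability in Theorem 2.** Using the deterministic channel $n$ times gives a deterministic channel with levels $nq_j$. Apply Lemma 3 with $\mathbb F=\mathbb F_2$ and $k_{ij}=\lfloor nR_{ij}\rfloor$. In each block the relay sends the vector $v$ computed from the previous block. Thus $b$ rounds take $b+1$ blocks. Let $n,b\to\infty$. ∎

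## 3. The two Gaussian links

Fix $\theta\in(0,1)$. For each block length $n$, choose a prime $p\in[n^2,2n^2]$ and put
$$N(\lambda)=\lfloor\theta n\lambda/\log p\rfloor .$$

We allow random codes known to all nodes. A task is performed *reliably* if every transmitted block obeys the power constraint and the error probability, averaged over the code, tends to zero uniformly in the data.

**Lemma 4 (uplink).** *Let $u_1\ge u_2\ge u_3\ge u_4=0$. Call $\ell\in\{1,2,3\}$ active if $r_\ell:=u_\ell-u_{\ell+1}>0$. Put*
$$V_\ell=4^{u_\ell}\prod_{i\ge\ell,\ i\text{ active}} i\qquad(1\le\ell\le4),$$
*and suppose that $V_\ell\le\ell S_\ell$ for every active $\ell$. Let user $j$ hold $w_j\in\mathbb F_p^{N(u_1)}$, supported on the first $N(u_j)$ coordinates. Then the relay can reliably compute $w_1+w_2+w_3$ in $n$ channel uses.*

*Proof.* **Layers and powers.** Let $w_{j\ell}$ consist of coordinates $N(u_{\ell+1})+1,\dots,N(u_\ell)$ of $w_j$. It is empty if $\ell$ is inactive and zero if $j>\ell$. From now on we consider only active $\ell$ and users $j\le\ell$. The length $k_\ell$ of $w_{j\ell}$ satisfies $p^{k_\ell}=2^{\theta nr_\ell+o(n)}$.

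Give each of the $\ell$ users of layer $\ell$ the received power
$$Q_\ell=(V_\ell-V_{\ell+1})/\ell .$$
Since $V_4=1$, the noise and the layers $\ge\ell$ have total power $V_\ell$. If $\ell$ is the first layer used by user $j$, that user's total is

$$\sum_{i\ge\ell}Q_i\le (V_\ell-1)/\ell<S_\ell\le S_j.\tag{5}$$

**Encoding.** Fix $\varepsilon>0$ with $2\varepsilon<(1-\theta)r_\ell$ for all active $\ell$. Let
$$\Gamma=n^{-1}\mathbb Z^n,\qquad B_\ell=\{x\in\Gamma:\|x\|^2\le nQ_\ell\}.$$
The cells of $\Gamma$ have diameter $n^{-1/2}$. Comparing volumes gives $|B_\ell|\ge n^n2^{-O(n)}$. It also shows that, for fixed $\rho>0$, any ball of radius $\rho\sqrt{nQ_\ell}$ contains $O(\rho^n|B_\ell|)$ points of $\Gamma$.

Put $t_\ell=\lfloor\log_p(2^{-\varepsilon n}|B_\ell|)\rfloor$, which exceeds $k_\ell$ for large $n$. Let $H_\ell:\Gamma\to\mathbb F_p^{t_\ell}$ multiply $nx\bmod p$ by a uniformly random matrix. This map is additive. If $x\ne x'$ and $\|x-x'\|=O(\sqrt n)$, then $n(x-x')\not\equiv0\pmod p$ for large $n$, so

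$$H_\ell(x)-H_\ell(x')\text{ is uniform on }\mathbb F_p^{t_\ell}.\tag{6}$$

The code consists of the maps $H_\ell$ and uniform vectors $D_{j\ell}\in\mathbb F_p^{t_\ell}$, all independent. User $j$ picks $X_{j\ell}$ uniformly among the points of $B_\ell$ satisfying

$$H_\ell(X_{j\ell})=D_{j\ell}+(w_{j\ell},0),\tag{7}$$

and takes $X_{j\ell}=0$ if there is none. It sends $h_j^{-1}\sum_\ell X_{j\ell}$. It stays silent if it has no layer or if this would violate its power constraint.

**Decoding.** Put
$$s_\ell=\sum_{j\le\ell}X_{j\ell},\qquad Y^{(\ell)}=Z_r+\sum_{i\ge\ell}s_i,\qquad \alpha_\ell=\ell Q_\ell/V_\ell.$$
By (7),

$$H_\ell(s_\ell)-\sum_jD_{j\ell}=\Big(\sum_jw_{j\ell},\,0\Big).\tag{8}$$

The relay treats the layers in increasing order. Having subtracted the earlier sums $s_i$, it holds $Y^{(\ell)}$. It lists the points of $\Gamma$ within distance $2^{\varepsilon-r_\ell}\sqrt{nQ_\ell}$ of $\alpha_\ell Y^{(\ell)}$. Its estimate of $s_\ell$ is the unique listed point $s$ for which the last $t_\ell-k_\ell$ coordinates of $H_\ell(s)-\sum_jD_{j\ell}$ vanish. It then reads $\sum_jw_{j\ell}$ from (8).

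**An easier experiment.** Suppose instead that the $X_{j\ell}$ are uniform on $B_\ell$, independent of each other and of the maps, and that (7) *defines* $D_{j\ell}$. Given the maps and the $D_{j\ell}$, the $X_{j\ell}$ have the same conditional law as before. So only the law of the $D_{j\ell}$ given the maps has changed.

Let $\pi$ be the law of $H_\ell(X_{j\ell})$ given $H_\ell$ in the new experiment. By (6), $\mathbb E\sum_y\pi(y)^2\le|B_\ell|^{-1}+p^{-t_\ell}$. Cauchy–Schwarz gives

$$\mathbb E\sum_y|\pi(y)-p^{-t_\ell}|\le\Big(p^{t_\ell}\,\mathbb E\sum_y\pi(y)^2-1\Big)^{1/2}\le2^{-\varepsilon n/2}.$$

There are at most six vectors $D_{j\ell}$, and in both experiments they are independent given the maps. The experiments therefore differ by at most $6\cdot2^{-\varepsilon n/2}$ in total variation. It suffices to analyse the new one.

**Errors.** By the symmetry of $B_\ell$, the vector $X_{j\ell}$ has mean zero and covariance at most $Q_\ell I$. Hence the inner product of any two different vectors among the $X_{j\ell}$ and $Z_r$ has second moment $O(n)$, and is $o(n)$ in probability. Also $\|Z_r\|^2=n+o(n)$ in probability. By (5), all users meet their power constraints with probability tending to one.

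Similarly, the vector $s_\ell-\alpha_\ell Y^{(\ell)}=(1-\alpha_\ell)s_\ell-\alpha_\ell Y^{(\ell+1)}$ has squared norm at most $n\sigma^2+o(n)$ in probability, where

$$\sigma^2=(1-\alpha_\ell)^2\ell Q_\ell+\alpha_\ell^2V_{\ell+1}=\frac{\ell Q_\ell V_{\ell+1}}{V_\ell}=4^{-r_\ell}Q_\ell .$$

So $s_\ell$ is on the list with probability tending to one.

The list formed from $Y^{(\ell)}$ and the point $s_\ell$ are jointly independent of $H_\ell$. When $s_\ell$ is listed, (6) and (8) show that each other listed point passes the test with probability $p^{k_\ell-t_\ell}$. The probability that some wrong point passes is therefore at most

$$O\big(2^{(\varepsilon-r_\ell)n}|B_\ell|\big)\,p^{k_\ell-t_\ell}\le 2^{-((1-\theta)r_\ell-2\varepsilon)n+o(n)}\to0 .$$

A union bound over the layers finishes the proof. None of the estimates depends on the $w_j$. ∎

**Lemma 5 (downlink).** *Let $d_1\ge d_2\ge d_3\ge d_4=0$, with $3\cdot4^{d_j}\le S_j$ whenever $d_j>0$. Let the relay hold $v\in\mathbb F_p^{N(d_1)}$. Then in $n$ channel uses it can reliably deliver the first $N(d_j)$ coordinates of $v$ to each user $j$.*

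*Proof.* Superposition coding [16] gives the following. Let $0=\beta_0\le\beta_1\le\beta_2\le\beta_3\le1$. The relay can send three messages so that user $j$ decodes messages $j,\dots,3$, provided each message $j$ is empty or has rate below
$$\tfrac12\log\frac{1+\beta_jS_j}{1+\beta_{j-1}S_j}.$$
Adding shared uniform offsets to the messages makes the error probability independent of their values.

Let message $j$ be coordinates $N(d_{j+1})+1,\dots,N(d_j)$ of $v$. Its rate tends to $\theta(d_j-d_{j+1})$. Put $\beta_j=\beta_{j-1}$ if $d_j=0$, and otherwise define $\beta_j$ by
$$1+\beta_jS_j=4^{d_j-d_{j+1}}(1+\beta_{j-1}S_j).$$
In both cases $4^{d_{j+1}}\beta_j\le4^{d_j}\beta_{j-1}+\frac13$. Summing over $j$ gives $\beta_3\le1$. ∎

## 4. The gap

**Proposition 6.** *A tuple $R\ge0$ is achievable if its loads satisfy both of the following.*

*(a) $u_j,d_j\le(c_j-1)^+$ for $j=1,2,3$.*

*(b) If $0<u_3<u_2<u_1$, then $u_1\le c_1-\frac32$.*

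*Proof.* Suppose $\lambda\in\{u_j,d_j\}$ is positive. Then $c_j>1$, so $S_j>3$ and $4^{c_j}=1+S_j<\frac43S_j$. Thus (a) gives $3\cdot4^\lambda\le S_j$. Likewise (b) gives $6\cdot4^{u_1}\le S_1$ when all three layers are active.

For active $\ell$ we have $V_\ell/\ell\le3\cdot4^{u_\ell}$, except that $V_1=6\cdot4^{u_1}$ when all three layers are active. So Lemmas 4 and 5 both apply.

Use Lemma 3 over $\mathbb F_p$ with $k_{ij}=N(R_{ij})$. Loads are monotone and homogeneous, so the loads of $(k_{ij})$ are at most $N(u_j)$ and $N(d_j)$. After padding with zeros, Lemma 4 gives the relay $w_1+w_2+w_3$, and Lemma 5 gives each user the part of $v$ it needs.

Run $b$ rounds in $b+1$ blocks, with the relay one block behind. Fix all code and encoder randomness at values for which the error probability is at most its mean. Let $n\to\infty$, then $b\to\infty$ and $\theta\to1$. ∎

**Achievability in Theorem 1.** Since $C(2x)\le C(x)+\frac12$ and $C(4x)\le C(x)+1$, the right sides of (2) and (3) are at most

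$$c_2+1\ \text{ for }u_2,\qquad c_2+\tfrac12\ \text{ for }d_2,\qquad c_1+\tfrac12\ \text{ for the sums in (3)}.\tag{9}$$

*Part (ii).* Subtracting 2 in (9) gives (a) for $j=1,2$, and the case $j=3$ is assumed. If $u_1>u_2$, then $u_1$ equals $d_2$ or a sum in (3). So $u_1\le c_1+\frac12-2$, which gives (b).

*Part (i).* Let $R\in\overline{\mathcal C}$ and $R'_{ij}=(R_{ij}-1)^+$. Consider any sum in the definition of $u_j$ or $d_j$. By (1) and (9), at $R$ each of its terms is at most $c_j$, and the sum is at most $c_j+1$. If at $R'$ it has exactly one positive term, it is at most $c_j-1$. If it has two or more, it has dropped by at least 2 and is again at most $c_j-1$. So $R'$ satisfies (a).

For (b), suppose $0<u_3<u_2<u_1$ at $R'$. Then at least two pairs of users carry traffic. Indeed, traffic only within $\{1,2\}$, $\{1,3\}$ or $\{2,3\}$ would give $u_3=0$, $u_2=u_3$ or $u_1=u_2$, respectively.

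Any two rates on different pairs occur together in one of the six sums defining $u_1$. Hence a sum with only one positive term cannot attain $u_1$. A sum attaining $u_1$ has therefore dropped by at least 2. It is not one of the sums in $u_2$, so at $R$ it was at most $c_1+\frac12$. This gives (b). ∎

## 5. The converses

Let $E$ be a nonempty set of ordered pairs of users with no directed cycle. Let $T$ be its set of tails and $J$ its set of heads. We show that every achievable tuple satisfies

$$\sum_{ij\in E}R_{ij}\le\min\Big\{C\Big(\sum_{j\in J}S_j\Big),\ C\Big(\big(\sum_{i\in T}\sqrt{S_i}\big)^2\Big)\Big\}.\tag{10}$$

Each sum in (1)–(3) is over such a set $E$, and its bound is one of the two terms in (10).

Let $M$ denote the messages indexed by $E$, and $W$ the others. Order the users so that $E$ points forward. Given $W$ and the outputs $Y_J^n$, run the decoders of the users in $J$ from last to first. Each decoder needs its user's outgoing messages, and these are in $W$ or have already been decoded. So $M$ is recovered whenever the code makes no error. Fano's inequality gives
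$$n\sum_{ij\in E}R_{ij}\le I(M;Y_J^n\mid W)+o(n).$$

The downlink is memoryless, so
$$I(M;Y_J^n\mid W)\le\sum_{t=1}^nI(X_{r,t};Y_{J,t})\le nC\Big(\sum_{j\in J}S_j\Big),$$
by the Gaussian maximum-entropy bound and concavity of $C$.

For the second bound, let $Z=(Z_1^n,Z_2^n,Z_3^n)$, which is independent of the messages. Given $(W,Z)$, the relay's past $Y_r^{t-1}$ determines all users' outputs up to time $t$. It also determines $X_{i,t}$ for $i\notin T$, since such a user's messages are in $W$. Therefore, with $h(\cdot)$ denoting differential entropy,

$$
\begin{aligned}
I(M;Y_J^n\mid W)&\le I(M;Y_r^n\mid W,Z)\\
&\le\sum_{t=1}^n\Big[h\Big(\sum_{i\in T}h_iX_{i,t}+Z_{r,t}\Big)-h(Z_{r,t})\Big]
\le nC\Big(\big(\sum_{i\in T}\sqrt{S_i}\big)^2\Big).
\end{aligned}
$$

The last step uses the same two facts and the triangle inequality in $L^2$. This proves (10) and completes Theorem 1.

For the deterministic channel, run the same argument without noise. In each channel use, $Y_J$ contains at most $\max_{j\in J}q_j$ bits. Once the inputs outside $T$ are known, $Y_r$ contains at most $\max_{i\in T}q_i$ bits. Both numbers therefore bound $\sum_{ij\in E}R_{ij}$. Every sum in $u_j$ has all its tails $\ge j$, and every sum in $d_j$ has all its heads $\ge j$. Hence $u_j,d_j\le q_j$, which completes Theorem 2. ∎
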